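# Entangled Polymer Rings in 2D: Free Energy and Shape of the Collapsed State

Claude

*Autonomous unpublished manuscript*

## I. Introduction

A closed polymer cannot change the way it winds around its neighbours, and it is hard to determine what this constraint does to its conformation. Since Edwards [1], analytical work has mostly described the constraint by winding numbers and represented these by an abelian gauge field. Brereton and Shah [2] turned this into a field theory. Nechaev and Rostiashvili [3] applied it to a ring among random obstacles in the plane and predicted a collapse, driven by a one-loop potential of Coleman–Weinberg type [4].

Otto and Vilgis [5] identified the interaction as an area law, and expressed the free energy and the area through the segment density. Their calculation assumes replica symmetry and a constant density, and it contains an arbitrary subtraction point. By reading a logarithm as the beginning of an exponential series, they arrived at the branched polymer laws $R\sim N^{1/4}$ without excluded volume and $R\sim N^{5/8}$ with it.

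Other work concerns limiting cases. For strictly self-avoiding polygons the crossover to branched polymers [6] has an exact, though unproved, scaling function [7]. For ideal rings with all winding numbers zero, the free energy is known up to constant factors [8]. The area functional of a Brownian path was studied by Werner and renormalized by Sauzedde, who proved that some of its exponential moments exist [9]. The associated Higgs measure has been treated rigorously in [10]. To our knowledge, no controlled solution exists for a collapsed ring in which the area law competes with excluded volume.

We give such a solution at weak coupling, with complete proofs. Let $\beta$ be the strength of the area law and $u\ll\beta$ that of the excluded volume. In the range specified in Eq. (4), the free energy is the minimum of an explicit density functional. The error per segment is uniform in $N$, and typical conformations nearly minimize the functional. It follows that:

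- For $uN\ll1$ the ring is a Gaussian globule of size $\beta^{-1/2}$, independent of $N$.
- For $uN\gg1$, however large $N$ is, it is a liquid of density $\beta/2\pi u$.
- For $1\ll uN$ up to a power of $1/\beta$, this liquid forms one disc, of radius $(2uN/\beta)^{1/2}$.

The functional has the form familiar from Lifshitz's theory of globules [11]. The closest rigorous analogue is the parabolic Anderson model with almost bounded potential [12], where the same logarithmic nonlinearity and Gaussian optimizer occur. We also borrow the bracketing of random magnetic fields in cells [13] and the change of measure of Donsker and Varadhan [14]. The new difficulty is that the gauge field makes the weights complex while the excluded volume makes them nonlocal along the chain.

Section II defines the model and the functional. Sections III and IV bound the partition function from above and below. Section V contains the theorem and its consequences for the area and the shape, and Section VI lists what remains open.

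## II. The area law and the density functional

Let $X(t)$, $0\le t\le N$, be the walk on $\mathbb Z^2$ that jumps to each neighbour at rate one. Let $\ell_x$ be the time it spends at $x$. For a closed walk, let $n_p$ be its winding number around the plaquette $p$. We study

$$Z_N=\mathbb E_0\Big[e^{-\frac\beta2\mathcal A-\frac u2\|\ell\|^2};\,X(N)=0\Big],\qquad \mathcal A=\sum_pn_p^2. \tag{1}$$

This is the obstacle-averaged partition function of [5] on a lattice of spacing $l/2$. In the notation used there, $\beta=\varphi_0g^2l^2/4$ and $u=4a^2/l^2$. We regard $\beta>0$ as given. For a simple loop $\mathcal A$ is the enclosed area, but self-intersecting loops are included too.

Let the fluxes $B_p$ be independent centred Gaussians of variance $\beta$, and let $A$ be an edge field with curl $B$. If $\Phi$ is the sum of $A$ along the jumps of the walk, then for closed walks

$$e^{-\beta\mathcal A/2}=\langle e^{i\Phi}\rangle_B. \tag{2}$$

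The walk with weight $e^{i\Phi}$ has propagator $e^{-NH}$, where $(\psi,H\psi)=\sum_{\langle xy\rangle}|e^{iA_{xy}}\psi_y-\psi_x|^2$. We write $d\psi$ for the lattice gradient.

The natural parameters are

$$S=2\pi uN,\quad V=1+S,\quad\theta=S/V,\quad\bar\rho=\beta N/V,\quad m^2=\beta\bar\rho. \tag{3}$$

Here $\bar\rho$ will be the typical density and $1/m$ the screening length of the gauge field. We fix $0<\delta<1/2$ and assume

$$\beta^{-\delta}\le\bar\rho\le\beta^{\delta-1}. \tag{4}$$

The proofs use this only up to a factor two. Up to a change of $\delta$, it covers all $N\ge\beta^{-1-\delta}$ if $\beta^{2-\delta}\le u\le\beta^{1+\delta}$. If $u=0$, it covers $\beta^{-1-\delta}\le N\le\beta^{\delta-2}$.

Put $\Lambda=\ln(1/\beta)$ and $\eta=\beta^{\delta/\kappa}$, where $\kappa$ is a large absolute constant. Then $1/\bar\rho$, $m^2$ and $\sqrt\beta$ are at most $\eta^\kappa$. The letter $C$ denotes constants that do not depend on $\kappa$ or on the parameters. We always take $\beta$ sufficiently small, depending on $\delta$.

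With $\omega(k)=4-2\cos k_1-2\cos k_2$, the one-loop integral is

$$W(s)=\frac12\int_{[-\pi,\pi]^2}\frac{d^2k}{(2\pi)^2}\ln\Big(1+\frac s{\omega(k)}\Big).$$

Its derivative is $G_s(0)/2$, where $G_s=(-\Delta+s)^{-1}$. The standard expansion $G_s(0)=\frac1{4\pi}\ln(32/s)+O(s|\ln s|)$ gives, for small $s=2\beta\rho$,

$$W(s)=\rho v(\rho)+O(s^2|\ln s|),\qquad v(\rho)=\frac\beta{4\pi}\Big(1+\ln\frac{16}{\beta\rho}\Big). \tag{5}$$

The candidate for the free energy is

$$\mathcal F=\inf_{\int\rho=N}\int d^2x\,\Big(|\nabla\sqrt\rho|^2+\rho v(\rho)+\frac u2\rho^2\Big)=Nv(\bar\rho)+\bar\rho E(S). \tag{6}$$

The second form comes from substituting $\rho(x)=\bar\rho f(\sqrt\beta x)^2$. In it, $E(S)$ is the infimum over $f\ge0$ with $\int f^2=V$ of

$$F[f]=K[f]-\frac1{4\pi}\int f^2\ln f^2,\qquad K[f]=\int\Big(|\nabla f|^2+\frac\theta{4\pi}f^4\Big). \tag{7}$$

Let $F_\eta\le F$ be the same functional with $\ln f^2$ replaced by $\ln\max(f^2,\eta)$. We need three properties.

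First, if $\int f^2\le V$, then $\int f^4\le CK[f]$. For $S\le1$ this follows from the Gagliardo–Nirenberg inequality $\int f^4\le C\int f^2\int|\nabla f|^2$, and for $S>1$ from $\theta>1/2$. Since $t\ln t\le\zeta t^2+C_\zeta t$ for any $\zeta>0$,

$$F_\eta[f]\ge\tfrac12K[f]-CV. \tag{8}$$

Second,

$$E(S)/V=1/4\pi+O(V^{-1/2}). \tag{9}$$

For bounded $V$ use Eq. (8) and any smooth trial function. For large $V$ the lower bound follows from $\theta t-\ln t\ge1+\ln\theta$. For the upper bound take $f=1$ on a disc, with a boundary layer of unit width.

Third, dilute regions can be removed. Suppose that $f_1\ge0$, $(1-\eta)V\le\int f_1^2\le V$ and $F_\eta[f_1]\le E(S)+V$. Put $g=(f_1-\sqrt\eta)_+$ and $f=\lambda g$, normalized to $\int f^2=V$. Then

$$F[f]+\|f^2-f_1^2\|_1\le F_\eta[f_1]+C\sqrt\eta\,V,\qquad|\{f>0\}|\le V/\eta. \tag{10}$$

The second statement is Chebyshev's inequality. For the first, fix a large $C_1$ and let $\chi(t)=-\frac1{4\pi}t^2\ln t^2-C_1t^2$. Since $\chi'(t)\ge-Ct^2$, we have $\chi(g)\le\chi(f_1)+C\sqrt\eta f_1^2$ where $f_1\ge\sqrt\eta$. Elsewhere $\chi(g)=0\le(\frac1{4\pi}\ln\frac1\eta-C_1)f_1^2$. With $D=V-\int g^2$, integration gives

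$$F[g]+C_1D\le F_\eta[f_1]+C\sqrt\eta\,V.$$

By Eq. (8), $D\le V/2$ when $C_1$ is large. Hence $F[f]\le F[g]+(\lambda^2-1)(F[g]+2K[g])\le F[g]+C_2D$, with $C_2$ independent of $C_1$. As $\|f^2-f_1^2\|_1\le2D$, it suffices to take $C_1\ge C_2+2$.

## III. The density as a collective variable

We first replace the gauge field by a scalar potential. Divide the lattice into cells $c$ of $b\times b$ sites, with $b=\lceil\eta^{-2}/m\rceil$, so that $b\sqrt\beta\le\eta^2$.

In each cell we use the Coulomb gauge $A=\sum_ph_p\,\partial p$, where $h=(-\Delta)^{-1}B$. Here $\partial p$ is the oriented boundary of $p$ and $\Delta$ is the Dirichlet Laplacian on the plaquettes of the cell. This $A$ is orthogonal to all gradients, and $\|A\|^2=B\cdot(-\Delta)^{-1}B$. Call the cell good if $|A_e|\le\eta^3/b$ on all its edges.

In a good cell write $\psi=z+\chi$, where $z$ is the mean of $\psi$. Then $\|\chi\|\le b\|d\chi\|$, and

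$$e^{iA}\psi_y-\psi_x=d\chi+izA+\big[(e^{iA}-1-iA)z+(e^{iA}-1)\chi_y\big].$$

The first two terms are orthogonal. The bracket has norm at most $C\eta^3(\|d\chi\|^2+|z|^2\|A\|^2)^{1/2}$. Moreover $b^2|z|^2=\|\psi\|^2-\|\chi\|^2$, and $b^{-2}\|A\|^2\|\chi\|^2\le2\eta^6\|d\chi\|^2$. The cell therefore contributes at least $(1-\eta^2)(\|d\psi\|^2+b^{-2}\|A\|^2\|\psi\|^2)$ to $(\psi,H\psi)$.

On all remaining edges we use $|e^{iA}\psi_y-\psi_x|\ge\big||\psi_y|-|\psi_x|\big|$. This gives the gauge invariant bound

$$(\psi,H\psi)\ge(1-\eta^2)\big\|d|\psi|\big\|^2+\sum_xY_x|\psi_x|^2. \tag{11}$$

The potential $Y$ equals $(1-\eta^2)b^{-2}\|A\|^2$ on a good cell and zero on a bad one. Its values $Y_c$ are independent and identically distributed.

To find their distribution we expand in sine modes, $k=\pi j/b$ with $1\le j_1,j_2<b$. By monotonicity in $k_1$ and $k_2$,

$$\frac12\sum_k\ln\Big(1+\frac s{\omega(k)}\Big)\ge b^2W(s)-Cb\sqrt s.$$

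The same expansion gives $\langle A_e^2\rangle_B\le C\beta b^{-2}\sum_k|k|^{-2}\le C\beta\Lambda$. A cell is thus bad with probability at most $4b^2\exp(-\eta^{10}\bar\rho/C\Lambda)$.

Let $\rho_-=\eta\bar\rho$ and $\rho_+=\bar\rho/\eta$. For $\rho_-\le t\le\rho_+$ we have $\eta^{-3}\le b^2\beta t\le4\eta^{-5}$, so the probability of a bad cell is negligible against $e^{-b^2tv(t)}$. The Gaussian integral and Eq. (5), with $s=2(1-\eta^2)\beta t$, now give

$$\langle e^{-b^2tY_c}\rangle_B\le e^{-b^2t(v(t)-\eta\beta)},\qquad\rho_-\le t\le\rho_+. \tag{12}$$

Define $w(t)=tv(t)$ on this interval, $w(t)=tv(\rho_-)$ below it and $w(t)=w(\rho_+)$ above it. Both $w$ and $J(t)=tv(\rho_-)-w(t)$ are nondecreasing, with Lipschitz constant $C\beta\Lambda$. Put $v_0=v(\rho_-)-2\eta\beta$ and $\xi_c=(v_0-Y_c)_+$. Then for all $t\ge0$,

$$\langle e^{b^2t\xi_c}\rangle_B\le\big(1+e^{-1/\eta^2}\big)e^{b^2J(t)}. \tag{13}$$

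On $[\rho_-,\rho_+]$ this follows from Eq. (12) and $e^{x_+}\le1+e^x$. It extends to smaller $t$ by monotonicity, and to larger $t$ because $\xi_c\le v(\rho_-)$.

Next we classify the conformations. Walks with more than $12N$ jumps have weight at most $e^{-5N}$, which is negligible since $\mathcal F\le C\Lambda\beta N$. For the others, group the cells into boxes of side $L_0\in[\beta^{-2},2\beta^{-2}]$ and record the box occupied after every $L_0$ jumps. The walk stays in the union $\mathcal D$ of the recorded boxes and their eight neighbours. There are at most $e^{C\beta^2N}$ such domains, each with at most $CN\beta^{-4}$ sites.

For a density $\rho\ge0$ on $\mathcal D$ of total mass $N$, let $\hat\rho$ be its cellwise average. Let $[\rho]$ be $\hat\rho$ rounded down to multiples of $r_0=\eta^2\bar\rho$. A rounded profile distributes at most $n=\lfloor N/b^2r_0\rfloor\le\eta^2\beta N$ units among the cells. The number of such profiles is at most

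$$\binom{|\mathcal D|+n}{n}\le e^{C\eta^2\Lambda\beta N}. \tag{14}$$

Let $Z(\mathcal D,r)$ be the contribution to $Z_N$ of the walks in $\mathcal D$ with $[\ell]=r$. Introduce

$$Q(\rho)=\frac u2\|\rho\|^2+\gamma\|\hat\rho-r\|^2,\qquad\gamma=\frac\beta{\eta\bar\rho}.$$

If $[\ell]=r$, the second term of $Q(\ell)$ is at most $\gamma r_0N=\eta\beta N$. Since the weights in Eq. (1) are positive,

$$Z(\mathcal D,r)\le e^{\eta\beta N}\langle I_B\rangle_B,\qquad I_B=\mathbb E_0\big[e^{i\Phi-Q(\ell)};\,X(N)=0,\ X\subset\mathcal D\big].$$

The oscillating integral obeys

$$|I_B|\le\exp\Big(-\min_\rho\big\{(1-\eta^2)\|d\sqrt\rho\|^2+Y\cdot\rho+Q(\rho)\big\}\Big). \tag{15}$$

To prove this, let $\rho^*$ be a minimizer for the given $B$, and expand

$$Q(\ell)=Q(\rho^*)+Q'(\rho^*)\cdot(\ell-\rho^*)+Q_2(\ell-\rho^*).$$

The quadratic form $Q_2$ is nonnegative. Thus $e^{-Q_2(\ell-\rho^*)}$ is an average of $e^{i\zeta\cdot(\ell-\rho^*)}$ over a real Gaussian field $\zeta$. For each $\zeta$, the path integral is a matrix element of $e^{-N(H+Q'(\rho^*)-i\zeta)}$ on $\mathcal D$. The norm of this operator is at most $e^{-N\lambda_0}$, where $\lambda_0$ is the lowest eigenvalue of $H+Q'(\rho^*)$. By Eq. (11),

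$$N\lambda_0\ge\min_\rho\big\{(1-\eta^2)\|d\sqrt\rho\|^2+(Y+Q'(\rho^*))\cdot\rho\big\}.$$

Since $\|d\sqrt\rho\|^2$ is convex in $\rho$, this minimum is also attained at $\rho^*$. Equation (15) follows.

We can now average over $B$. Insert

$$Y\cdot\rho\ge v_0N-b^2\sum_c\xi_c([\rho]_c+r_0)$$

in Eq. (15), bound the maximum over the values of $[\rho]$ by their sum, and apply Eq. (13) in each cell. The prefactors in Eq. (13) multiply to at most $e^{\eta\beta N}$. Since $J$ vanishes below $\rho_-$, we have $J(t+r_0)\le J(t)+C\eta\Lambda\beta t$. Together with Eq. (14), this gives

$$Z(\mathcal D,r)\le\exp\Big(-\min_\rho\big\{\mathcal L(\rho)+\gamma\|\hat\rho-r\|^2\big\}+C\eta\Lambda\beta N\Big), \tag{16}$$

where

$$\mathcal L(\rho)=(1-\eta^2)\|d\sqrt\rho\|^2+\frac u2\|\rho\|^2+\sum_xw(\hat\rho_x).$$

It remains to pass to the continuum. Regard $\hat\rho$ as a step function and put

$$y_\rho(z)=\hat\rho(z/\sqrt\beta)/\bar\rho,\qquad\int y_\rho=V. \tag{17}$$

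Cut each plaquette into two triangles, interpolate $\sqrt{\rho/\bar\rho}$ linearly, and call the result $f_1(z)$ in the variable $z=\sqrt\beta x$. Then $\|d\sqrt\rho\|^2=\bar\rho\int|\nabla f_1|^2$. Jensen's inequality gives $\int f_1^2\le V$ and $\frac u2\|\rho\|^2\ge\bar\rho\frac\theta{4\pi}\int f_1^4$.

The $L^1$ Poincaré inequality in each cell, with $\sum_e|d\rho_e|\le C\sqrt N\|d\sqrt\rho\|$, gives

$$\|f_1^2-y_\rho\|_1\le Cb\sqrt\beta\,(V+K[f_1]).$$

Also, by the definition of $w$,

$$w(\bar\rho t)\ge\bar\rho tv(\bar\rho)-\beta\bar\rho\Big(\frac t{4\pi}\ln\max(t,\eta)+C\eta\Lambda t^2\Big).$$

Using the Lipschitz bound on $w$, we conclude that

$$\mathcal L(\rho)\ge Nv(\bar\rho)+\bar\rho\big\{F_\eta[f_1]-C\eta\Lambda(V+K[f_1])\big\}.$$

If $\mathcal L(\rho)\le\mathcal F+\beta N/2$, Eq. (8) forces $K[f_1]\le CV$, and Eq. (10) applies. It yields $f$ with $\int f^2=V$, $|\{f>0\}|\le V/\eta$ and

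$$\mathcal L(\rho)\ge\mathcal F+\bar\rho\big\{F[f]-E(S)+\|f^2-y_\rho\|_1\big\}-C\sqrt\eta\,\beta N. \tag{18}$$

In particular $\mathcal L(\rho)\ge\mathcal F-C\sqrt\eta\beta N$ for every $\rho$. Summing Eq. (16) over $\mathcal D$ and $r$, we obtain

$$\ln Z_N\le-\mathcal F+C\sqrt\eta\,\beta N. \tag{19}$$

## IV. A variational principle for the ring in the gauge field

For the opposite bound we first assume $V\le2\beta^{-2}$. We need a regular trial function on a square of side $L\sqrt\beta$, with $L$ an integer and $\beta L^2\le\eta^{-C}V$. Let $f_0$ be the product of sines that is the Dirichlet ground state of this square, with maximum one. There is an $f$ with

$$\int f^2=V,\qquad F[f]\le E(S)+C\sqrt\eta\,V,\qquad\eta^C\le f/f_0\le\eta^{-C}, \tag{20}$$

whose first two derivatives in the square are bounded by $\eta^{-C}$.

For $V\le1/\eta$, take a near minimizer, which by rearrangement may be chosen radially decreasing, and apply Eq. (10). The result is supported in a disc of area at most $\eta^{-2}$, which we place well inside the square. Mollify it on a scale $t$, add $tf_0$ and normalize. By the Sobolev inequality this raises $F$ by at most $t\eta^{-C}$, so a high power of $\eta$ will do for $t$. For $V>1/\eta$, dilate the function constructed for $V=1/\eta$ and use Eq. (9).

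On $\mathcal D=\{1,\dots,L-1\}^2$ put $\rho_x=\lambda\bar\rho f(\sqrt\beta x)^2$, where $\lambda=1+O(\eta^{-C}\sqrt\beta)$ makes the total mass $N$. Let $\rho_p$ be the same function at the centre of $p$, and let $s_p=2\beta\rho_p$. Comparing sums with integrals and using Eq. (5),

$$\|d\sqrt\rho\|^2+\frac u2\|\rho\|^2+\sum_pW(s_p)\le\mathcal F+C\sqrt\eta\,\beta N. \tag{21}$$

Jensen's inequality cannot be applied to the weight $e^{i\Phi}$. We therefore cut the ring into an even number $M\approx1/\eta$ of pieces of length $\tau=N/M$, and define on $\mathcal D$

$$T_B(x,y)=\mathbb E_x\big[e^{i\Phi-\frac12uM\|\ell^\tau\|^2};\,X(\tau)=y,\ X\subset\mathcal D\big].$$

Here $\ell^\tau$ is the local time of one piece and $A$ is in the Coulomb gauge of $\mathcal D$. Time reversal shows that $T_B$ is hermitian.

Let $Z^x$ be the partition function of rings rooted at $x$ and confined to $\mathcal D$, and put $\varphi=\sqrt{\rho/N}$. The norm $\|\ell\|^2$ is at most $M$ times the sum of the corresponding norms of the pieces. Hence

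$$\sum_xZ^x\ge\langle\operatorname{tr}T_B^M\rangle_B\ge\big\langle(\varphi,T_B\varphi)^M\big\rangle_B\ge\frac{\langle\Theta\,(\varphi,T_B\varphi)\rangle_B^M}{\langle\Theta^{M/(M-1)}\rangle_B^{M-1}}. \tag{22}$$

The last step is Hölder's inequality. We choose

$$\Theta=\frac{e^{-q}}{\langle e^{-q}\rangle_B},\qquad q(B)=\sum_{\langle xy\rangle}\sqrt{\rho_x\rho_y}\,A_{xy}^2.$$

This weight is Gaussian, so $\langle\Theta e^{i\Phi}\rangle_B=\exp(-\frac12\langle\Theta\Phi^2\rangle_B)$ is positive for every path. Jensen's inequality is now available.

Let $\mathbb E^\varphi$ refer to the stationary reversible walk with jump rates $\varphi_y/\varphi_x$ and invariant measure $\varphi^2$. Changing to this walk produces the factor $\exp\int_0^\tau(\Delta\varphi/\varphi)(X(t))\,dt$. Therefore

$$-\ln\langle\Theta\,(\varphi,T_B\varphi)\rangle_B\le\tau\|d\varphi\|^2+\frac{uM}2\mathbb E^\varphi\|\ell^\tau\|^2+\frac12\langle\Theta\,\mathbb E^\varphi\Phi^2\rangle_B. \tag{23}$$

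Consider the excluded volume term. If $\lambda_j$ are the nonzero relaxation rates of the new walk, its spectral expansion gives

$$\mathbb E^\varphi\|\ell^\tau\|^2\le\tau^2\sum_x\varphi_x^4+2\tau\max_x\varphi_x^2\sum_j\lambda_j^{-1}.$$

By Eq. (20) and the min–max principle, the $\lambda_j$ are at least $\eta^C$ times the rates of the walk built on $f_0$. Those rates are $\omega(\pi j/L)-\omega(\pi/L,\pi/L)\ge|j|^2/CL^2$, with $j\ne(1,1)$. Also $\varphi^2\le\eta^{-C}L^{-2}$. It follows that

$$\frac{uM^2}2\mathbb E^\varphi\|\ell^\tau\|^2\le\frac u2\|\rho\|^2+\eta^{-C}uN. \tag{24}$$

The last term is below $\eta\beta N$, since $u\le\beta/\bar\rho$.

For the phase we use the forward–backward decomposition [15]. Subtracting the integrated drift from $\Phi$ gives a martingale of variance $2\tau\sum_{\langle xy\rangle}\varphi_x\varphi_yA_{xy}^2=2q/M$. Time reversal changes the sign of $\Phi$ and preserves the integrated drift. Thus $\Phi$ is half the difference of two variables of this variance, and $\mathbb E^\varphi\Phi^2\le2q/M$.

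Diagonalize $q=\frac12\sum_it_i\zeta_i^2$ in standard Gaussians, and put $x_i=t_i/(1+t_i)$. The phase and the denominator of Eq. (22) together cost at most

$$\begin{aligned}\langle\Theta q\rangle_B+(M-1)\ln\langle\Theta^{\frac M{M-1}}\rangle_B&=\frac12\sum_i\Big[\ln(1+t_i)+x_i-(M-1)\ln\Big(1+\frac{x_i}{M-1}\Big)\Big]\\&\le-\Big(1+\frac1M\Big)\ln\langle e^{-q}\rangle_B.\end{aligned} \tag{25}$$

We used $\ln(1+x)\ge x-x^2/2$ and $x_i^2\le\ln(1+t_i)$.

The remaining average is a determinant with a position dependent mass. In the variables $h=(-\Delta)^{-1}B$ on the plaquettes of $\mathcal D$,

$$-\ln\langle e^{-q}\rangle_B=\frac12\ln\frac{\det P}{\det\Delta^2},\qquad(h,Ph)=\|\Delta h\|^2+2\beta q.$$

The function $2\beta\rho(x)$ has Lipschitz constant at most $\eta^{-C}m^2\sqrt\beta$. We write this bound as $\mu^{3/2}$, so that $\mu\le\eta^{-C}m^2\bar\rho^{-1/3}\le1$.

Compare $P$ with the product $P'=(-\Delta+\mu)(-\Delta+s+\mu)$. Let a bar denote the mean over the two plaquettes adjoining an edge. Then $d(sh)=\bar s\,dh+\bar h\,ds$, and

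$$\Big|\sum_e\bar h\,ds\,dh\Big|\le\sqrt2\,\mu^{3/2}\|h\|\|dh\|\le\mu\|dh\|^2+\mu^2\|h\|^2.$$

Consequently

$$(h,P'h)\ge\|\Delta h\|^2+\sum_e(\bar s+\mu)(dh)^2\ge(h,Ph).$$

Adding a real antisymmetric matrix to a positive definite one cannot lower its determinant (the Ostrowski–Taussky inequality). Hence $\det P\le\det P'$. The entries of $(-\Delta)^{-1}$ are at most $C\Lambda$, and so

$$\ln\frac{\det P}{\det\Delta^2}\le\int_0^1dt\sum_ps_p(-\Delta+ts)^{-1}_{pp}+C\mu\Lambda L^2.$$

Apply the resolvent identity around the constant mass $\nu=ts_p$. The Dirichlet resolvent at this mass is bounded entrywise by $G_\nu$, and $\sum_x|x|G_\nu(x)\le2\nu^{-3/2}$. Therefore

$$(-\Delta+ts)^{-1}_{pp}\le G_\nu(0)+C\Lambda\min\big(1,t\mu^{3/2}\nu^{-3/2}\big)\le G_\nu(0)+C\Lambda t^{-1/3}\mu/s_p.$$

Integration over $t$ gives

$$-\ln\langle e^{-q}\rangle_B\le\sum_pW(s_p)+C\mu\Lambda L^2. \tag{26}$$

The error is at most $\eta^{-C}\bar\rho^{-1/3}\beta N\le\eta\beta N$. Since $\sum_pW(s_p)\le C\Lambda\beta N$ and $\ln L\le C\Lambda$, Eqs. (21)–(26) show that for some $x$,

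$$\ln Z_N\ge\ln Z^x\ge-\mathcal F-C\sqrt\eta\,\beta N. \tag{27}$$

Finally let $V>2\beta^{-2}$. Put $n=\lceil\beta^2S\rceil$ and $N'=N/n-2$. The bound on $Z^x$ applies at length $N'$, and by Eq. (9) the two values of $\mathcal F$ per segment differ by $O(\beta^2)$.

Place $n$ disjoint copies of the corresponding square in a row. Let the walk make a ring of length $N'$ in each, moving on after each ring by $L$ straight jumps in unit time. It then returns along the same line in $n$ such moves. The moves cancel in the winding numbers, so the areas of the rings add. The moves add at most $4uN$ to the excluded volume energy, and each has probability $e^{-4}/L!$. As $L\le\eta^{-C}\beta^{-3/2}$ and $\beta N'\ge\bar\rho\beta^{-2}/4$, these costs are $O(\eta\beta N)$. The lower bound on $\ln Z_N$ thus holds for all $N$ allowed by Eq. (4).

## V. Final result and discussion

Put $\varepsilon=\eta^{1/5}$, which is a fixed positive power of $\beta$.

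**Theorem.** *Fix $\delta$. For all sufficiently small $\beta$, and all $u\ge0$ and $N$ satisfying Eq. (4),*

$$\big|\ln Z_N+\mathcal F\big|\le\varepsilon\beta N, \tag{28}$$

*with $\mathcal F$ given by Eq. (6). With probability at least $1-e^{-\varepsilon^3\beta N}$ in the ensemble (1), there is an $f\ge0$ with $\int f^2=V$ such that the segment density, rescaled as in Eq. (17), obeys*

$$\|y_\ell-f^2\|_1\le\varepsilon V,\qquad F[f]\le E(S)+\varepsilon V. \tag{29}$$

*Proof.* Equations (19) and (27) give Eq. (28).

By Eqs. (16) and (27), the pairs $(\mathcal D,r)$ for which the minimum in Eq. (16) exceeds $\mathcal F+C\sqrt\eta\beta N$ have total probability below $e^{-\sqrt\eta\beta N}$, if $C$ is large. For any other pair, Eq. (18) supplies $\rho$ and $f$ with

$$F[f]-E(S)+\|f^2-y_\rho\|_1+\eta^{-1}\|y_\rho-y_r\|_2^2\le C\sqrt\eta\,V.$$

The functions $y_\ell$ and $f^2$ have equal mass, $y_\ell\ge y_r$, and $|\{f>0\}|\le V/\eta$. Hence

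$$\|y_\ell-f^2\|_1\le2\int(f^2-y_r)_+\le2\|f^2-y_\rho\|_1+2\sqrt{V/\eta}\,\|y_\rho-y_r\|_2\le C\eta^{1/4}V.\qquad\square$$

**The area.** At fixed $u$ and $N$, the function $-\ln Z_N$ is concave in $\beta$, with derivative $\langle\mathcal A\rangle/2$. The parameter $S$ does not depend on $\beta$, and $\partial_\beta^2\mathcal F=-N/2\pi\beta$. Difference quotients of Eqs. (19) and (27), with step $\pm\eta^{1/4}\beta$, give

$$\langle\mathcal A\rangle=\frac N{2\pi}\Big(\ln\frac{16}{\beta\bar\rho}-1\Big)+2N\frac{E(S)}V+O(\varepsilon N). \tag{30}$$

This confirms the logarithmic dependence on the density found in [5], and it fixes all the constants. It also shows that the logarithm should not be resummed into $N^{1/2}$ in the range (4).

We turn to the shape. For $0<\alpha<1$, let $R_\alpha$ be the radius of the smallest disc containing a fraction $\alpha$ of the segments. The following statements hold in probability as $\beta\to0$ within the range (4). By Eq. (29) it suffices to prove them for near minimizers of $F$. Averaging over cells does not affect them, since $b\sqrt\beta\to0$.

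**Bounded $S$.** In this case $R_\alpha$ is of order $\beta^{-1/2}$. We use the concentration-compactness argument [16], with constants depending on the bound for $S$.

By Eq. (8), $f$ is bounded in $H^1$. A disc of radius $R$ therefore carries mass at most $CR$, which gives the lower bound on $R_\alpha$.

Jensen's inequality gives $F[f]\ge-\frac V{4\pi}\ln(\int f^4/V)$, so $\int f^4\ge1/C$. Summing the Gagliardo–Nirenberg inequality over unit squares shows that one of them carries mass at least $1/C$. Among $j$ concentric annuli of unit width around that square, one carries mass at most $V/j$.

Split $f$ across this annulus into an inner part $f_1=\chi_1f$ and an outer part $f_2=\chi_2f$, with $\chi_1^2+\chi_2^2=1$. Then $F[f]\ge F[f_1]+F[f_2]-C/j$. If $f_i$ has mass $V_i$, dilating it to mass $V$ shows that

$$F[f_i]\ge\frac{V_i}VE(S)+\Big(1-\frac{V_i}V\Big)\int|\nabla f_i|^2.$$

Since $\int|\nabla f_1|^2\ge\int f_1^4/CV\ge1/C$, we find $V_2\le C/j+o(1)$. This proves the upper bound.

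**$S\to0$.** By the last estimate, translates of $f$ have subsequences converging in $L^2$ and $L^4$. By lower semicontinuity and Fatou's lemma, every limit minimizes $F$ at $S=0$.

The logarithmic Sobolev inequality, with its cases of equality [17], states that $E(0)=(1+\ln2\pi)/2\pi$. It is attained only when $f^2$ is a translate of $e^{-z^2/4\pi}/4\pi^2$. Thus, up to an $L^1$ error $o(N)$ and for a random centre $x_0$,

$$\hat\ell(x)\simeq\frac{\beta N}{4\pi^2}e^{-\beta|x-x_0|^2/4\pi},\qquad R_\alpha^2\simeq\frac{4\pi}\beta\ln\frac1{1-\alpha}. \tag{31}$$

Adding segments makes this globule denser and leaves its size unchanged.

**$S\to\infty$.** Put $g=\sqrt\theta f$, so that $\int g^2=S$. The density becomes $\rho_cg^2$, where

$$\rho_c=\frac\beta{2\pi u}. \tag{32}$$

We have $F[f]=V(1+\ln\theta)/4\pi+\tilde F[g]/\theta$, with

$$\tilde F[g]=\int\big(|\nabla g|^2+U(g)\big),\qquad U(g)=\frac{g^2}{4\pi}\big(g^2-1-\ln g^2\big).$$

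The potential $U$ is nonnegative and vanishes only at $g=0$ and $g=1$. We follow Modica's argument for such functionals [18]. The line tension is $\sigma=2\int_0^1\sqrt U$. A disc whose boundary layer approximates the solution of $g'=-\sqrt{U(g)}$ has energy $(1+o(1))2\sigma\sqrt{\pi S}$. Equation (29) therefore gives

$$\tilde F[g]\le(1+o(1))\,2\sigma\sqrt{\pi S}+\varepsilon S=o(S).$$

For $t$ in a compact subset of $(0,1)$ and any $\zeta>0$, we have $|g^2-1_{\{g>t\}}|\le\zeta g^2+C_\zeta U(g)$. So $\|g^2-1_{\{g>t\}}\|_1=o(S)$, uniformly in such $t$. The coarea formula gives

$$\tilde F[g]\ge2\int_0^1\sqrt{U(t)}\operatorname{Per}\{g>t\}\,dt.$$

Some level set $\Omega$ therefore satisfies

$$\|y_\ell-1_\Omega\|_1=o(S),\qquad\operatorname{Per}\Omega\le(1+o(1))\big(2\sqrt{\pi S}+\varepsilon S/\sigma\big). \tag{33}$$

There is no upper limit on $N$ here. Almost all segments belong to a liquid of density $\rho_c$, whose ratio of area to perimeter is much larger than $\beta^{-1/2}$. The value (32) has the form of the critical density in [3,5], with half the coefficient given in [5].

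At fixed couplings, Eqs. (9) and (28) also determine the limit points of the free energy per segment as $N\to\infty$:

$$-\frac{\ln Z_N}N=\frac\beta{4\pi}\Big(2+\ln\frac{32\pi u}{\beta^2}\Big)+O(\varepsilon\beta). \tag{34}$$

Finally, suppose $1\ll S\le1/\varepsilon$. Then the perimeter in Eq. (33) is $1+o(1)$ times that of a disc of the same area. By the stability of the isoperimetric inequality [19], such a set differs from a disc by a vanishing fraction of its area. The ring is a single round droplet, with

$$R_\alpha^2\simeq\alpha\,\frac{2uN}\beta. \tag{35}$$

In their ranges of validity, Eqs. (31) and (35) replace the branched polymer exponents $1/4$ and $5/8$ by $0$ and $1/2$.

## VI. Outlook to longer rings and stronger coupling

Three questions remain open. First, for $S\gg1/\varepsilon$ we have determined the free energy, the area and the local density, but we have not proved that the liquid forms only one droplet. That requires the free energy to surface order at fixed couplings.

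Second, condition (4) excludes the onset of the collapse near $N\sim1/\beta$. It also excludes densities beyond $1/\beta$, where the screening length reaches the lattice spacing.

Third, for $u\gtrsim\beta$ the density (32) is no longer large and our bounds do not apply. Branched polymers are expected for strong excluded volume [6,7]. This suggests a transition between the branched and the liquid state as $\beta/u$ increases, which has still to be established.
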